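# Exactness and Integrality Gap Results for Search Tree Linear Programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Golinsky's linear program for optimal search trees on trees is known to have a gap on a seven-vertex spider. It was open whether it is exact on paths, that is, for ordinary binary search trees. We prove that it is not: it has a gap on every path with at least 925 vertices. We also prove that it becomes exact on all paths once monotonicity constraints are added.

We then consider arbitrary trees. We show that the integrality gap is at most 13/7; the best previous bound was 2. Finally, we show that no polynomial-size strengthening is exact. There are $n$-vertex trees of diameter 4 for which every extended formulation of the depth vectors has size $2^{\Omega(n/\log n)}$.

## 1 Introduction

Search trees on trees extend binary search from a linear order to a tree. A query to a vertex either finds the target or reveals the branch that contains it. This paper studies how well linear programs describe optimal search strategies.

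**Definition 1 (Search tree).** A *search tree* $T$ on a tree $U$ consists of a root $r\in U$ and, attached to it, a search tree on each component of $U-r$. We write $d^T(v)$ for the depth of $v$ in $T$; the root has depth 0. For weights $w\ge0$, let $\mathrm{OPT}(U,w)=\min_T w\cdot d^T$.

When $U$ is a path, search trees are binary search trees, and Knuth's dynamic program [7] finds an optimal one. For arbitrary trees, Berendsohn and Kozma [3] gave a polynomial-time approximation scheme. The centroid tree is a 2-approximation, and this factor is tight [2].

Golinsky [5] proposed a linear programming (LP) relaxation with a variable for each ancestor–descendant pair. He proved that its integrality gap is at most 2 and conjectured that it is exact. For unit weights it is the hub labeling LP, which Angelidakis, Makarychev and Oparin [1] had used to analyze the centroid tree; they noted that it is not integral on trees.

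Sadeh, Kaplan and Zwick [9] refuted Golinsky's conjecture with a seven-vertex spider of gap $60/59$. They also enumerated the depth vectors of the LP for all trees with at most eight vertices. Three questions remained. Is the LP exact on paths? Is its gap smaller than 2? Can polynomially many further variables and constraints make it exact?

**Our Results.** We answer all three questions.

1. The LP is not exact on any tree that contains a path with 925 vertices (Theorem 2).
2. With monotonicity constraints, the LP is exact on every path (Theorem 7).
3. On every tree, a combinatorial algorithm finds a search tree of cost at most $13/7$ times the LP value (Theorem 8).
4. Exact formulations for some trees of diameter 4 require size $2^{\Omega(n/\log n)}$ (Theorem 11).

We do not claim that 925 or $13/7$ is optimal, and we do not determine the size of the gap on paths. The third result bounds the relaxation; better approximation ratios are available from [3].

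**Organization and overview of results.** Section 3 gives the counterexample. We average five binary search trees and move two keys between their subtrees. This leaves five pairs of keys uncovered. One fractional ancestor, shared by the two keys, repairs all five pairs. We then show that no distribution over trees achieves the resulting depths.

The repair violates monotonicity. Section 4 uses the quadrangle inequality to show that every counterexample on a path must do so.

Section 5 bounds the gap by dual fitting. An analysis that removes one vertex at a time loses a factor of 2 when the tree looks like a path. In that case we remove two vertices at once and charge three parts against each other.

Section 6 finds an independent set polytope as a projection of a face of the depth polyhedron.

## 2 Preliminaries

### 2.1 Definitions

Let $P_{uv}$ be the vertex set of the $u$–$v$ path in $U$, including its ends. The *depth polyhedron* is
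$$\mathcal D(U)=\operatorname{conv}\{d^T\}+\mathbb R_{\ge0}^{U}.$$
By the separation theorem, $d\in\mathcal D(U)$ if and only if $w\cdot d\ge\mathrm{OPT}(U,w)$ for all $w\ge0$.

The *extension complexity* $\operatorname{xc}(Q)$ of a polyhedron $Q$ is the least number of inequalities in a linear system whose solution set projects onto $Q$. It does not increase when we pass to a face or to an affine image.

### 2.2 Linear programming relaxation

The variable $x_v(k)$ indicates that $k$ is an ancestor of $v$. Put $d^x(v)=\sum_{k\ne v}x_v(k)$. Golinsky's LP minimizes $w\cdot d^x$ subject to $0\le x\le1$, $x_v(v)=1$, and
$$\sum_{k\in P_{uv}}\min\{x_u(k),x_v(k)\}\ge1\qquad\text{for all }u\ne v.\tag{1}$$
The minima are linearized by auxiliary variables. In the notation of [9], $x_v(k)=X_{kv}$; the upper bounds on $x$ do not affect the optimum.

We denote the optimal value by $\mathrm{LP}(U,w)$. The LP is *exact* on $U$ if $\mathrm{LP}(U,w)=\mathrm{OPT}(U,w)$ for all $w\ge0$. Every search tree gives a feasible solution, and every integral solution is dominated by a search tree [1, 5]. Hence $\mathrm{OPT}/\mathrm{LP}$ is the integrality gap.

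## 3 The relaxation is not exact on paths

**Theorem 2.** If $U$ contains a path with 925 vertices, then $\mathrm{LP}(U,w)<\mathrm{OPT}(U,w)$ for some positive weights $w$. If $U$ is that path, the weights can be taken arbitrarily close to uniform.

We call the 925 vertices of the path *keys* and number them $-352,\dots,572$.

### 3.1 Five compact trees

Number the nodes of the complete binary tree with 1023 nodes in symmetric order, and call these numbers *positions*. Let $\nu(p)$ be the exponent of 2 in $p$. Position $p$ has depth $9-\nu(p)$, and its subtree occupies the open interval $(p-2^{\nu(p)},\,p+2^{\nu(p)})$.

Call a search tree on our keys *compact* if it minimizes the sum of depths. Such a tree has full levels $0,\dots,8$ and all other keys on level 9. Equivalently, it places the keys at increasing positions $p_j$ so that every even position is occupied. The 98 unoccupied positions, called *holes*, are odd. Thus
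$$p_j=j+353+\#\{\text{holes left of }p_j\},\qquad 1\le p_{j+1}-p_j\le2.\tag{2}$$

We define compact trees $T_1,\dots,T_5$. The holes of $T_c$ are the first $\ell_c-352$ odd positions, the last $480-r_c$ odd positions, and the middle holes listed below.

| $c$ | $\ell_c$ | $r_c$ | middle holes |
|---|---|---|---|
| 1 | 352 | 408 | $355,357,\dots,405$ |
| 2 | 384 | 416 | $387,413$ |
| 3 | 398 | 434 | $399,401,403,429,431,433$ |
| 4 | 414 | 450 | $415,441,443,445,447,449$ |
| 5 | 424 | 480 | $427,429,\dots,477$ |

Each tree has 98 holes. In $T_c$, key $-1$ is at position $\ell_c$ and key 29 is at position $r_c$.

### 3.2 The fractional solution

A *piece* is a pair $(k,S)$, where $S$ is a set of keys containing $k$. It *covers* a pair of keys $i\le j$ if $i,j\in S$ and $i\le k\le j$.

A search tree on an interval of keys has one piece for each node $k$, in which $S$ consists of $k$ and its descendants. These pieces cover each pair in the interval exactly once, namely at its lowest common ancestor.

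Suppose that a multiset of pieces covers every pair $i\le j$ exactly five times. Then
$$x_i(k)=\tfrac15\,\#\{\text{pieces }(k,S)\text{ with }i\in S\}$$
is feasible, and $5(d^x(i)+1)$ is the number of pieces containing $i$.

Start with all pieces of $T_1,\dots,T_5$. For each subtree in the next table, replace its pieces by those of the modified subtree. All pieces $(k,S)$ with $k$ outside the subtree stay unchanged.

| row | tree | positions | old keys | modification | new keys |
|---|---|---|---|---|---|
| 1 | $T_1$ | $(352,384)$ | $[0,15]$ | delete leaf 0 | $[1,15]$ |
| 2 | $T_2$ | $(384,416)$ | $[0,28]$ | rebuild with holes $387,389,391$ | $[0,27]$ |
| 3 | $T_3$ | $(400,416)$ | $[1,13]$ | add leaf 0 at 401 | $[0,13]$ |
| 4 | $T_3$ | $(416,432)$ | $[15,27]$ | add leaf 28 at 431 | $[15,28]$ |
| 5 | $T_4$ | $(416,448)$ | $[1,27]$ | add leaf 28 at 447 | $[1,28]$ |
| 6 | $T_5$ | $(448,480)$ | $[13,28]$ | delete leaf 28 | $[13,27]$ |

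In $T_4$, key 14 is at position 430, so $T_4$ has the piece $(14,\{13,14,15\})$. As a last step, enlarge this piece to $(14,\{0,13,14,15,28\})$.

We will measure positions by the function
$$\Phi(p)=4\nu(p_4)+\nu(p_{14})+4\nu(p_{24}).$$

**Lemma 3.** The resulting pieces define a feasible solution $x$. Write $d^x(j)=9-h_j$. Then:

1. $\sum_jd^x(j)$ equals the sum of depths in a compact tree.
2. For $j\notin[1,27]$, $h_j$ is the average of $\nu(p_j)$ over $T_1,\dots,T_5$.
3. $4h_4+h_{14}+4h_{24}=115/5$.

*Proof.* In every row, the old and new intervals have the same intersection with $[1,27]$. So only pairs involving key 0 or key 28 are affected.

The intervals containing 0 change from $[0,15],[0,28]$ to $[0,13],[0,27]$. Those containing 28 change from $[0,28],[13,28]$ to $[1,28],[15,28]$. Hence the pairs
$$\{0,14\},\ \{0,15\},\ \{0,28\},\ \{13,28\},\ \{14,28\}$$
each lose one cover, and no other count changes. These are exactly the pairs that the enlarged piece newly covers. Thus $x$ is feasible.

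Key 0 loses five pieces in row 1, gains four in row 3, and gains one by the enlargement. It remains at position 385 in row 2. Key 28 loses five pieces in each of rows 2 and 6. It gains four in row 4, five in row 5, and one by the enlargement. Both totals are unchanged, which gives statement 2.

Keys $1,\dots,27$ change depth only in row 2. Both before and after the change, they occupy the 15 even positions of $(384,416)$ and 12 odd ones. This gives statement 1.

Finally, the positions of keys $4,14,24$ are as follows.

| tree | $p_4$ | $p_{14}$ | $p_{24}$ | $\Phi$ |
|---|---|---|---|---|
| $T_1$ | 360 | 380 | 400 | 30 |
| $T_2$, rebuilt | 392 | 402 | 412 | 21 |
| $T_3$ | 406 | 416 | 426 | 13 |
| $T_4$ | 420 | 430 | 440 | 21 |
| $T_5$ | 432 | 452 | 472 | 30 |

The last column sums to 115. ∎

### 3.3 No distribution over trees has these depths

**Lemma 4.** $d^x\notin\mathcal D(U)$, where $U$ is the path with 925 keys.

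Suppose to the contrary that a random search tree $T$ satisfies $\mathbb E\,d^T\le d^x$. By Lemma 3(1), $T$ is compact with probability 1, and equality holds in every coordinate. So its positions satisfy $\mathbb E\,\nu(p_j)=h_j$ for all $j$. We need two claims.

**Claim 5.** For each $c$, we have $(p_{-1},p_{29})=(\ell_c,r_c)$ with probability $1/5$.

*Proof.* Consider the two blocks of keys $[-258,-2]$ and $[30,286]$, each with 257 keys. Put $Q=256$ for the first block and $Q=512$ for the second.

Call a block *tight* in a compact tree if it occupies consecutive positions, beginning at an odd one. Both blocks are tight in every $T_c$. Indeed, with $a=\ell_c-352\le72$, the initial holes end at $2a-1$, before the first block starts at $a+95$. The second block ends by position 737, and the final holes start at position 881 or later.

*Both blocks are tight in $T$.* Let $z$ be the first position of a block. By (2), $z\in[95,193]$ for the first block and $z\in[383,481]$ for the second. So $Q\in[z,z+255]$.

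The 128 even positions in $[z,z+255]$ are occupied by keys of the block. Therefore
$$\sum_{j\text{ in the block}}\nu(p_j)\ \ge\ \nu(Q)+\sum_{i=1}^{255}\nu(i).$$
Equality holds exactly when the other 129 keys are at odd positions. Consecutive keys cannot both be at odd positions. So equality means that the parities alternate, beginning and ending with odd, which is equivalent to tightness.

Every $T_c$ attains equality. By Lemma 3(2), $T$ attains it in expectation, and hence with probability 1. In particular, $p_{-1}=p_{-2}+1$ and $p_{29}=p_{30}-1$.

*The marginal distributions.* Fix a block and an index $c$. In $T_c$, the block has a key $g$ at position $Q$ and a key $g'$ at one of the positions $Q\pm128$. Note that $\nu(Q\pm128)=7<\nu(Q)$.

In any compact tree in which the block is tight, $p_{g'}-p_g$ is the same as in $T_c$. Also $|p_g-Q|\le98$ by (2), so $p_g$ is divisible by 128 only if $p_g=Q$. It follows that
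$$\nu(p_g)-\nu(p_{g'})=(\nu(Q)-7)\cdot\mathbf 1[p_g=Q].$$
Take expectations and apply Lemma 3(2). The block has five different locations in $T_1,\dots,T_5$, so $\Pr[p_g=Q]=1/5$. Thus $p_{-1}$ is uniform on $\{\ell_1,\dots,\ell_5\}$ and $p_{29}$ is uniform on $\{r_1,\dots,r_5\}$.

*The joint distribution.* We always have $p_{29}\ge p_{-1}+30$, and $\ell_{c+1}+30>r_c$ for $c=1,\dots,4$. So the event $p_{-1}\ge\ell_{c+1}$ implies the event $p_{29}\ge r_{c+1}$. These events have equal probability, so they coincide. The claim follows. ∎

**Claim 6.** In a compact tree with $(p_{-1},p_{29})=(\ell_c,r_c)$, the value of $\Phi$ is at most $30,12,21,21,30$ for $c=1,2,3,4,5$, respectively.

*Proof.* **Cases $c=1,5$.** Here $r_c-\ell_c=56$, so (2) gives $|p_i-(\ell_c+2i)|\le2$ for $0\le i\le28$. For $i=4,14,24$, the largest values of $\nu$ in these ranges are $3,2,4$ when $c=1$, and $4,2,3$ when $c=5$. Hence $\Phi\le30$.

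**Case $c=2$.** We have $p_4\in[389,391]$, $p_{14}\in[399,401]$ and $p_{24}\in[409,411]$. Hence $\Phi\le4+4+4=12$.

**Cases $c=3,4$.** Write $p_i=\ell_c+2+i+s_i$. Then $-1\le s_4\le s_{14}\le s_{24}\le5$. An odd shift $s_i$ gives $\nu(p_i)=0$, and the even shifts give the following values.

| shift | 0 | 2 | 4 |
|---|---|---|---|
| $\nu(p_4)$ | 2 | 1 | 3 |
| $\nu(p_{14})$ | 1 | at most 5 | 1 |
| $\nu(p_{24})$ | 3 | 1 | 2 |

If $s_4=4$, then $\Phi\le12+1+8$. If $s_{24}=0$, then $\Phi\le8+1+12$. Otherwise $\Phi\le8+5+8$. ∎

*Proof of Lemma 4.* Claims 5 and 6 give $\mathbb E\,\Phi\le114/5$. Lemma 3(3) gives $\mathbb E\,\Phi=115/5$, a contradiction. ∎

*Proof of Theorem 2.* First let $U$ be the path. By Lemma 4, some $w\ge0$ satisfies $w\cdot d^x<\mathrm{OPT}(U,w)$. For every $\varepsilon>0$, Lemma 3(1) gives
$$(\mathbf 1+\varepsilon w)\cdot d^x<\mathrm{OPT}(U,\mathbf 1)+\varepsilon\,\mathrm{OPT}(U,w)\le\mathrm{OPT}(U,\mathbf 1+\varepsilon w).$$

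In a larger tree, give each vertex $v$ off the path weight 0, and set $x_v(k)=1$ for all $k$. This extends $x$ to a feasible solution of the same value. A search tree on the larger tree restricts to one on the path without increasing any depth, so the gap remains. Both optima are continuous in $w$, so the weights can be made positive. ∎

## 4 An exact relaxation for paths

In a search tree, the descendants of $k$ form a connected subset of $U$. The following *monotonicity constraints* are therefore valid:
$$x_u(k)\le x_v(k)\qquad\text{whenever }v\in P_{uk}.\tag{3}$$
Constraints of this kind are among the refinements discussed in [9].

**Theorem 7.** On every path, the LP with constraints (3) is exact.

*Proof.* Number the vertices $1,\dots,n$ and fix $w\ge0$. Let $c[i,j]$ be the optimal cost for the interval $[i,j]$, with value 0 for an empty interval. For $i<j$, define
$$\alpha_{ij}=c[i,j]-c[i+1,j]-c[i,j-1]+c[i+1,j-1].$$
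Yao's quadrangle inequality for optimal binary search trees [10] gives $\alpha_{ij}\ge0$. (Counting depths from 1 adds the total weight to each cost and leaves $\alpha_{ij}$ unchanged.) Telescoping gives
$$\sum_{a\le i<j\le b}\alpha_{ij}=c[a,b].$$
For $a\le k\le b$, we may use $k$ as the root of $[a,b]$. Hence
$$\sum_{\substack{a\le i\le k\le j\le b\\ i<j}}\alpha_{ij}=c[a,b]-c[a,k-1]-c[k+1,b]\le w([a,b])-w_k.\tag{4}$$

Let $x$ satisfy (1) and (3). For $0\le\tau<1$, the set $\{i:x_i(k)>\tau\}$ is an interval containing $k$. Apply (4) to this interval and integrate over $\tau$:
$$\sum_{i\le k\le j,\ i<j}\alpha_{ij}\min\{x_i(k),x_j(k)\}\le\sum_{i\ne k}w_i\,x_i(k).$$
Summing over $k$ and using (1), we get $c[1,n]=\sum_{i<j}\alpha_{ij}\le w\cdot d^x$. ∎

Other polynomial-size formulations for paths follow from Knuth's dynamic program by the general method of Martin, Rardin and Campbell [8]. Theorem 7 shows that the ancestry variables suffice.

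## 5 An integrality gap below 2 on all trees

**Theorem 8.** A polynomial-time algorithm finds a search tree $T$ with $w\cdot d^T\le\frac{13}{7}\,\mathrm{LP}(U,w)$.

Put $\gamma=7/13$ and $t=7/20$, so that $t=\gamma(1-t)$. On a subtree $C$, the algorithm chooses a set $Z$ of one or two vertices, queries them first, and recurses on the components of $C-Z$. If $w(C)=0$, any search tree will do. Otherwise normalize $w(C)=1$.

The *price* of the step is its contribution to $w\cdot d^T$. For $Z=\{r\}$, the price is $1-w_r$.

The *parts* are the components of $C-Z$ and the singletons of $Z$. For a feasible solution $x$ on $C$, define
$$\lambda(k)=\sum_{u\text{ outside the part of }k}w_u\,x_u(k),\qquad\Lambda=\sum_k\lambda(k).$$
The restriction of $x$ to each component is feasible, and the values of these restrictions sum to $w\cdot d^x-\Lambda$. By induction, it suffices to choose $Z$ so that every feasible $x$ has $\Lambda\ge\gamma\cdot\text{price}$.

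A *group* is a union of parts. For disjoint groups $A$ and $B$, sample $u\in A$ and $v\in B$ independently, with probabilities proportional to the weights. Put
$$X_A(k)=\mathbb E\,x_u(k),\qquad f_{AB}(k)=\mathbb E\big[\mathbf 1[k\in P_{uv}]\min\{x_u(k),x_v(k)\}\big].$$
Then $f_{AB}(k)\le\min\{X_A(k),X_B(k)\}$, and (1) gives $\sum_kf_{AB}(k)\ge1$. Consequently, for nonnegative coefficients $\alpha_{AB}$,
$$\text{if }\ \sum\alpha_{AB}f_{AB}(k)\le\lambda(k)\ \text{ for all }k,\quad\text{then }\ \Lambda\ge\sum\alpha_{AB}.\tag{5}$$
Groups of weight 0 always receive coefficient 0.

To *charge* a pair $(A,B)$ to $A$ at $k$ means to bound $f_{AB}(k)$ by $X_A(k)$. We may also split its coefficient between $A$ and $B$. The hypothesis of (5) holds at $k$ if we charge disjoint groups that avoid $k$, each at most its weight.

### 5.1 Removing one vertex

Part (a) of the next lemma is a weighted version of the dual solution used in [1] for centroid trees.

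**Lemma 9.** Let $Z=\{r\}$.

(a) If every component of $C-r$ has weight at most $t$, then $\Lambda\ge(1-t)(1-w_r)$.

(b) Divide the parts into three groups, possibly empty, with weights $p\ge q\ge h$. If $G$ is the group containing $r$, then $\Lambda\ge\min\{q+2h,\ 1-w(G)\}$.

*Proof.* (a) Give each pair of distinct parts the coefficient $2w(A)w(B)/(1+w_r)$.

If $k\ne r$, only pairs involving the part of $k$ contribute. Charge each of them to its other part. A part $A$ receives at most $2t\,w(A)\le w(A)$.

If $k=r$, charge each pair involving $\{r\}$ to its other part, and split the remaining pairs equally. A part $A\ne\{r\}$ receives at most
$$\frac{2w(A)}{1+w_r}\Big(w_r+\frac{1-w_r}2\Big)=w(A).$$
The coefficients sum to at least
$$\frac{1-w_r^2-t(1-w_r)}{1+w_r}\ge(1-t)(1-w_r).$$

(b) Give each pair of groups the smaller of their two weights. These coefficients sum to $q+2h$. If necessary, scale them down so that their sum is $1-w(G)$.

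If $k\ne r$, only the two pairs involving the group of $k$ contribute; charge each to its other group. If $k=r$, charge each pair involving $G$ to its other group. These two groups have total weight $1-w(G)$, so their remaining capacity covers the third pair. ∎

### 5.2 The algorithm

Call an edge of $C$ *balanced* if both of its sides have weight greater than $t$. An edge lying between two balanced edges is balanced, and $3t>1$. So the balanced edges, if there are any, form a path, which we call the *core*.

Let $r_1,r_2$ be the ends of the core. Let $L\ni r_1$ and $R\ni r_2$ be the outer sides of its first and last edges, named so that $w(L)\ge w(R)$. Let $M=C\setminus(L\cup R)$. Then
$$t<w(R)\le w(L)<1-t,\qquad w(M)<3/10.$$
For an inner vertex $k$ of the core, let $H(k)\subseteq M$ consist of $k$ and its branches that contain neither $r_1$ nor $r_2$.

The algorithm applies the first rule that fits.

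1. If some vertex has $w_r\ge t$, take $Z=\{r\}$.
2. If there is no balanced edge, take $Z=\{r\}$, where all components of $C-r$ have weight at most $t$. (Orient each edge toward its heavier side and take a sink.)
3. If $w(L)\ge9/20$, take $Z=\{r_1\}$.
4. If an inner vertex $k$ of the core has $w(H(k))\ge1/10$, take $Z=\{k\}$.
5. Otherwise take $Z=\{r_1,r_2\}$, and query $r_1$ first.

**Claim 10.** Suppose that rules 1 and 2 do not apply, and let $(S,r)$ be $(L,r_1)$ or $(R,r_2)$. The components of $S-r$, together with $\{r\}$, can be divided into two groups, each of weight at least $\min\{w(S)-t,\ w(S)/3\}$.

*Proof.* Each of these sets has weight at most $t$, since $r$ is an end of the core and rule 1 does not apply. If one of them has weight at least $w(S)/3$, make it a group by itself. Otherwise add sets to one group until its weight first reaches $w(S)/3$. ∎

*Proof of Theorem 8.* We check that $\Lambda\ge\gamma\cdot\text{price}$ under each rule.

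**Rule 1.** Apply Lemma 9(b) to $\{r\}$, its complement, and the empty group. We get $\Lambda\ge\min\{w_r,1-w_r\}\ge\gamma(1-w_r)$.

**Rule 2.** Apply Lemma 9(a), noting that $1-t>\gamma$.

**Rule 3.** Use $C\setminus L$ and the two groups of Claim 10. The smallest of the three groups lies in $L$ and has weight $h\ge1/10$. Thus
$$q+2h=\min\{1-w(L)+2h,\ w(L)+h\}\ge11/20>\gamma.$$
The group containing $r_1$ has weight at most $\max\{t,\ 2w(L)/3\}<1-\gamma$. Lemma 9(b) gives $\Lambda\ge\gamma$.

**Rule 4.** Use $H(k)$ and the two branches containing $r_1$ and $r_2$. Then $q+2h>t+1/5>\gamma$ and $1-w(H(k))>7/10$. Again $\Lambda\ge\gamma$.

**Rule 5.** The price is at most $2-w(L)$. Put $e_1=w(L)-t$, $e_2=w(R)-t$ and $m=w(M)$. Then $0<e_i<1/10$ and $m=3/10-e_1-e_2>0$.

By Claim 10, we can write $L=A_1\cup B_1$ and $R=A_2\cup B_2$, where the groups $A_i$ and $B_i$ both have weight at least $e_i$. Choose
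$$\alpha_{LM}=\alpha_{RM}=m,\qquad\alpha_{A_iB_i}=e_i,\qquad\alpha_{LR}=\xi:=\min\{w(R),\ 3/5-m\}.$$

If $k\in L$, only three pairs contribute. Charge $(L,R)$ to $R$, charge $(L,M)$ to $M$, and charge $(A_1,B_1)$ to whichever group avoids $k$. The case $k\in R$ is symmetric, since $\xi\le w(L)$.

Now let $k\in M$. Let $m_i\le m$ be the weight of the vertices of $M$ whose path to $r_i$ contains $k$. Then
$$m\,f_{LM}(k)\le m_1X_L(k),\qquad m\,f_{RM}(k)\le m_2X_R(k).$$
These charges fit, because $m<w(R)\le w(L)$. The only other pair that can contribute is $(L,R)$, and it does so only if $k$ is on the core. In that case $m_1+m_2=m+w(H(k))$. So the unused capacity of $L$ and $R$ is
$$1-2m-w(H(k))>9/10-2m\ge3/5-m\ge\xi,$$
and this pair fits as well.

By (5),
$$\Lambda\ge\xi+2m+e_1+e_2=\min\{13/10-w(L),\ 9/10\}.$$
For $7/20<w(L)<9/20$, both terms exceed $\frac7{13}(2-w(L))$. ∎

## 6 No compact exact formulation for general trees

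**Theorem 11.** For infinitely many $n$, there is an $n$-vertex tree $U$ of diameter 4 with $\operatorname{xc}(\mathcal D(U))\ge2^{\Omega(n/\log n)}$.

Write $\mathrm{STAB}(G)$ for the convex hull of the indicator vectors of the independent sets of a graph $G$. We use the following result.

**Theorem 12 (Göös, Jain and Watson [6]).** There is a family of bounded-degree $N$-vertex graphs $G$ with $\operatorname{xc}(\mathrm{STAB}(G))\ge2^{\Omega(N/\log N)}$.

Theorem 11 follows from Theorem 12 and the next lemma, since $n=O(N)$ when the degree is bounded.

**Lemma 13.** For every graph $G$ with $N$ vertices and $m$ edges, there is a tree $U$ of diameter 4 with $1+6N+4m$ vertices such that $\mathrm{STAB}(G)$ is an affine image of a face of $\mathcal D(U)$.

*Proof.* Let $G$ have vertices $1,\dots,N$ and edges $e_1,\dots,e_m$. The tree $U$ has the following vertices.

- A center $z$.
- Two neighbors $h_i^0,h_i^1$ of $z$ for each vertex $i$ of $G$.
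- Two *selector leaves* attached to each $h_i^b$.
- A *test leaf* $y_{s,i}^b$ attached to $h_i^b$, for each edge $e_s$ incident to $i$.

We pass to smaller and smaller faces of $\mathcal D(U)$. First, for $i=1,\dots,N$ in turn, we minimize the total depth of the four selector leaves of $i$. Next, for $s=1,\dots,m$ in turn, we minimize the total depth of the four test leaves of $e_s$.

Each face is the convex hull of the depth vectors of the surviving trees, plus rays in the coordinates not yet used. We describe the surviving trees by their *trunk*, the sequence of ancestors of $z$.

**Selector stages.** We show by induction that stage $i$ fixes the next three trunk vertices. They are $h_i^b$, for a freely chosen $b$, followed by the two selector leaves of $h_i^{1-b}$.

Consider the component containing $z$ after the first $3(i-1)$ trunk vertices are removed. It contains both vertices $h_i^b$ and all their leaves. Measure depths from the root of its search tree, and consider the sum over the four selector leaves of $i$.

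- If the root is $h_i^b$, its two selector leaves have depth 1. The other two remain in one component, so their depths sum to at least $1+2$. The total is at least 5, with equality exactly in the stated case.
- If the root is one of the four leaves, the other three remain in one component. Their depths sum to at least $1+2+3$ if the next root is one of them, and to at least $2+2+2$ otherwise.
- For any other root, each pair of sibling leaves remains in one component. The total is at least $2(1+2)$.

This proves the inductive step.

All leaves of the queried vertex $h_i^b$ now have depth $3i-2$ in the whole search tree. Let $\chi_i=1$ if $h_i^0$ was queried, and $\chi_i=0$ if $h_i^1$ was queried. On the current face, $\chi_i$ is an affine function of the depth vector: it is the total depth of the selector leaves of $h_i^1$, minus $6i-4$.

**Test stages.** Let $e_s=\{i,j\}$. Two of its four test leaves have the fixed depths $3i-2$ and $3j-2$. The other two are still in the component of $z$. Their total depth is minimized exactly when they are the next two trunk vertices, in either order. By induction, they occupy depths $\delta_s=3N+2s-2$ and $\delta_s+1$.

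**The final face.** After all stages, every $\chi\in\{0,1\}^N$ still occurs, together with every choice of the $m$ orders. For each edge $e_s$ and each of its ends $i$, the linear inequality
$$d(y_{s,i}^1)\ \ge\ (3i-2)(1-\chi_i)+\delta_s\chi_i$$
is valid on the current face. It is tight exactly when $\chi_i=0$, or $y_{s,i}^1$ comes first in stage $s$.

The two inequalities for $e_s=\{i,j\}$ can therefore be tight together if and only if $\chi_i\chi_j=0$. Requiring all these inequalities to be tight defines a face. Its rays do not affect $\chi$, so its image under $\chi$ is $\mathrm{STAB}(G)$. ∎

In particular, no polynomial-size strengthening of Golinsky's LP whose constraints depend only on $U$ is exact on all trees.

## References

[1] H. Angelidakis, Y. Makarychev and V. Oparin. Algorithmic and hardness results for the hub labeling problem. SODA 2017. arXiv:1611.06605.

[2] B. A. Berendsohn, I. Golinsky, H. Kaplan and L. Kozma. Fast approximation of search trees on trees with centroid trees. ICALP 2023. arXiv:2209.08024.

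[3] B. A. Berendsohn and L. Kozma. Splay trees on trees. SODA 2022. arXiv:2010.00931.

[5] I. Golinsky. Master's thesis, Tel Aviv University, 2023. Results cited as stated in [9].

[6] M. Göös, R. Jain and T. Watson. Extension complexity of independent set polytopes. *SIAM Journal on Computing* 47(1), 2018. arXiv:1604.07062.

[7] D. E. Knuth. Optimum binary search trees. *Acta Informatica* 1, 1971.

[8] R. K. Martin, R. L. Rardin and B. A. Campbell. Polyhedral characterization of discrete dynamic programming. *Operations Research* 38(1), 1990.

[9] Y. Sadeh, H. Kaplan and U. Zwick. Search trees on trees via LP. 2025. arXiv:2501.17563.

[10] F. F. Yao. Efficient dynamic programming using quadrangle inequalities. STOC 1980.
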